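\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\renewcommand\L{\mathcal L}
\newcommand\I{\mathcal I}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[Hilbert series and slope stability]
{Hilbert series and the slope stability of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We give a short proof of the theorem of Ross and Thomas that a
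K-(semi/poly)stable polarised variety is slope (semi/poly)stable, and of its
analogue for Chow stability. The weights are read off from the Hilbert series
of one bigraded module. This replaces both the geometry of the deformation to
the normal cone and the estimates on its higher cohomology, and it treats the
Seshadri constant in the same way as any other value of the parameter. The
variety and its subschemes may be arbitrarily singular.
\end{abstract}

\maketitle

\section{Introduction; slope stability}

For sheaves, the Hilbert--Mumford criterion comes down to comparing the slope
of a sheaf with the slopes of its subsheaves. Ross and Thomas \cite{RT2} showed
that one half of this picture survives for a polarised variety $(X,L)$: each
subscheme has a slope, and a subscheme of too large a slope makes $X$ unstable.
Their result is a standard way of proving K-instability, and so of ruling out
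constant scalar curvature K\"ahler metrics \cite{RT1}. Our aim is to simplify
its proof.

Let $n=\dim X$ and let $Z\subset X$ have ideal sheaf $\I$. Its \emph{Seshadri
constant} $\epsilon(Z)$ is the supremum of the rational $c>0$ for which
$L^k\otimes\I^{ck}$ is globally generated whenever $k\gg0$ and $ck\in\N$. Write
\begin{align*}
\chi(L^k)&=a_0k^n+a_1k^{n-1}+\ldots,\\
\chi(L^k\otimes\I^{xk})&=a_0(x)k^n+a_1(x)k^{n-1}+\ldots
\qquad(x>0,\ k\gg0,\ xk\in\N).
\end{align*}
The $a_i(x)$ are polynomials, and for $0<c\le\epsilon(Z)$ the \emph{slopes} are
\[
\mu(X)=\frac{a_1}{a_0}\,,\qquad
\mu_c(\I)=\frac{\int_0^c\big(a_1(x)+\frac12a_0'(x)\big)dx}{\int_0^ca_0(x)dx}\,.
\]
The main theorem \cite[Theorem 4.18]{RT2}, which is Theorem \ref{main} below,
says that K-semistability forces
\[
\mu_c(\I)\le\mu(X)\qquad\text{for all $Z$ and all }c\in(0,\epsilon(Z)].
\]
K-stability and K-polystability give corresponding strict versions. There is a
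similar inequality for Chow stability \cite[Theorem 7.2]{RT2}, which is our
Theorem \ref{chow}.

The weight that has to be computed is a sum of the numbers
$h^0(L^k\otimes\I^j)$ over $j\le ck$, while the slope is made from Euler
characteristics. Serre vanishing identifies the two for fixed $j$ and large
$k$. The difficulty is that here $j$ grows with $k$.

In \cite{RT2} this is overcome on the deformation to the normal cone of $Z$.
For $c<\epsilon(Z)$ its polarisation is shown to be ample by Kleiman's theorem,
which gives vanishing and then flatness. For $c=\epsilon(Z)$ the family has to
be contracted, and its higher cohomology is bounded using Fujita's vanishing
theorem. A shorter account in \cite[Section 4]{RT1} covers smooth $X$ and $Z$
with $c<\epsilon(Z)$. The simplest treatment of the general case known to us is
through the work of Odaka \cite[Section 3]{Od}; see also \cite{Wa,BHJ}. He too
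blows up $X\times\C$ and contracts, and then bounds the higher cohomology by
the supports of the higher direct images under the contraction.

We observe that the required uniformity in $j$ is a formal consequence of
finite generation. The spaces $H^0(L^k\otimes\I^j)$ with $0\le j\le ck$ form a
finitely generated bigraded module, so their Hilbert series is rational. Hence,
for each $j$, their dimension is a polynomial in $k$ as soon as $k-j/c$ exceeds
a fixed constant. This polynomial can be identified by letting $k\to\infty$
with $j$ \emph{fixed}, and there Serre vanishing applies. The same module
supplies the test configuration, which is flat by construction. So there is no
positivity to check on a degeneration, nothing to contract, no higher
cohomology to estimate and no separate case $c=\epsilon(Z)$. The deformation to
the normal cone appears only because the definition of slope polystability
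mentions it.

Sections \ref{notation} and \ref{tc} fix notation and recall the stability
notions. The proof is in Section \ref{K}, and Section \ref{sec:chow} deduces
the result for Chow stability. The partial converses of \cite{RT2} are not
treated here.

\smallskip\noindent\textbf{Attributions.}
The theorems, the test configuration itself and the use of the trapezium rule
are due to Ross and Thomas. The description of test configurations by
filtrations is from \cite{WN,Sz}, and Witt Nystr\"om \cite{WN} applies it to
the deformation to the normal cone. Fujita \cite{Fu} and Dervan and Legendre
\cite{DL} start from the filtration defined by a prime divisor over $X$. Lemma
\ref{finite} is a form of Zariski's finite generation theorem for free linear
systems \cite{Za}. Extracting linear bounds for powers of an ideal from a
bigraded Rees algebra is familiar in commutative algebra \cite{CHT,Ko}, and
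Lemma \ref{hilbert} is closest to \cite[Theorem 1.1]{HT}. For bounds of this
kind obtained from vanishing theorems, see \cite{CEL,Ni} and the proof of
\cite[Lemma 4.10]{RT2}. Our contribution is to use the Hilbert series in place
of the geometric steps described above.

\section{Notation} \label{notation}

We work over $\C$. The projective variety $X$ is reduced and irreducible of
dimension $n\ge1$, but need not be normal, and $L$ is ample. The closed
subscheme $Z$ is neither empty nor all of $X$. We put $\I^j=\O_X$ for $j\le0$,
and
\[
h(k,j)=h^0(X,L^k\otimes\I^j).
\]

Let $\pi\colon\widehat X\to X$ be the blow up along $Z$, with exceptional
divisor $E$. The definition of the slope rests on two standard facts: there is
a $p$ such that $\mathbf R\pi_*\O(-jE)=\I^j$ for $j\ge p$
\cite[Lemma 5.4.24]{La}, and $P(k,j):=\chi(\widehat X,L^k(-jE))$ is a
polynomial of total degree at most $n$. Thus
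\begin{equation} \label{P}
\chi(L^k\otimes\I^j)=P(k,j)\quad\text{for }j\ge p,\qquad
P(k,j)=\sum_{i=0}^na_i(j/k)\,k^{n-i}.
\end{equation}

The global sections of $L^r\otimes\I^m$ generate a subsheaf
$L^r\otimes\mathcal J$. They are said to \emph{saturate} if
$\mathcal J\I^{j-m}=\I^j$ for $j\gg0$. We call a rational number
$c\in(0,\epsilon(Z)]$ \emph{admissible} if there is an $r\ge1$ with $rc\in\N$
such that $L^r$ is globally generated and the sections of $L^r\otimes\I^{rc}$
saturate.

Every rational $c<\epsilon(Z)$ is admissible. Indeed, choose $c'>c$ and $m$
with $L^m$ and $L^m\otimes\I^{mc'}$ globally generated, and write $c/c'=e/q$.
For $r=qm$ the sheaf $L^r\otimes\I^{rc}$ is a quotient of
$(L^m\otimes\I^{mc'})^{\otimes e}\otimes L^{(q-e)m}$, so it is globally
generated.

Besides Serre vanishing for a fixed sheaf, we use three textbook results.
\begin{enumerate}
\item[(A)] If $S$ is a finitely generated $\C$-algebra, the global sections of
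a coherent sheaf on $X\times\Spec S$ form a finitely generated $S$-module
\cite[Theorem II.5.19]{Ha}.
\item[(B)] Take a polynomial ring whose variables have bidegrees
$(d_i,e_i)\in\N^2$ with $d_i>0$. Any finitely generated $\N^2$-graded module
over it has Hilbert series $f(y,z)\big/\prod_i(1-y^{d_i}z^{e_i})$ for some
polynomial $f$ \cite[Theorem 8.20]{MS}.
\item[(C)] If $M$ is a line bundle on a projective scheme and $\mathcal G$ is a
coherent sheaf with support of dimension at most $m$, then
$h^0(\mathcal G\otimes M^k)=O(k^m)$ \cite[Example 1.2.33]{La}.
\end{enumerate}

\section{Test configurations, K-stability and Chow stability} \label{tc}

A \emph{test configuration} \cite{Do} for $(X,L)$ is a flat projective
$\C^\times$-equivariant family $\Y\to\C=\Spec\C[t]$, with an equivariant ample
$\Q$-line bundle $\O(1)$, whose fibres over $t\ne0$ are $(X,L)$. It is a
\emph{product} if $\Y\cong X\times\C$ over $\C$, and \emph{trivial} if moreover
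the action on $X$ is trivial. We give $t$ weight $-1$. For large and divisible
$k$, the total weight on $H^0(\Y_0,\O(k))$ is a polynomial
$w(k)=b_0k^{n+1}+b_1k^n+\ldots$, and the \emph{Donaldson--Futaki invariant} is
\[
F(\Y)=b_0a_1-b_1a_0.
\]

\begin{defn} \label{Kdef}
$(X,L)$ is \emph{K-semistable} if $F\ge0$ for all test configurations. It is
\emph{K-stable} if in addition $F=0$ only for trivial ones, and
\emph{K-polystable} if in addition $F=0$ only for products.
\end{defn}

This is the definition in \cite{RT2}. Li and Xu \cite{LX} later noticed that
its last two clauses ask too much. One repairs them by calling $\Y$ trivial, or
a product, when its normalisation is so as a test configuration for the
normalisation of $X$; see \cite{St,BHJ}. Theorem \ref{main} and its proof hold
with either meaning of these two words.

Test configurations can be written down algebraically. Put $R_k=H^0(L^k)$ and
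$R=\bigoplus_kR_k$. Let $A\subset R[t]$ be a finitely generated
$\C[t]$-subalgebra of the form $A=\bigoplus_kA_k$, where
$A_k=\bigoplus_{m\ge0}t^mA_{k,m}$ and $A_{k,m}\subset R_k$. Suppose that for
each large $k$ we have $A_{k,m}=R_k$ when $m\gg0$. Then $\Proj A$ is a test
configuration: it is flat because $A$ has no $t$-torsion, it is
$X\times\C^\times$ over $t\ne0$, and the grading by powers of $t$ gives the
action. Its central fibre is $\Proj A/tA$, so, as in \cite[Lemma 2.14]{Mu},
\begin{equation} \label{colength}
w(k)=-\sum_mm\dim\frac{A_{k,m}}{A_{k,m-1}}=-\sum_{m\ge0}\codim A_{k,m}
=-\dim\frac{R_k[t]}{A_k}\,.
\end{equation}

Finally suppose that $X\subset\PP^N$ and $L=\O_X(1)$. A basis $s_0,\ldots,s_N$
of the linear forms and integers $\rho_i\ge0$ determine the $\C[t]$-subalgebra
of $R[t]$ generated by the $t^{\rho_i}s_i$. By Mumford's form of the
Hilbert--Mumford criterion \cite[Proposition 2.11]{Mu}, if $X$ is Chow
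semistable then the coefficient $b_0$ of this algebra satisfies
\begin{equation} \label{HM}
(N+1)b_0+a_0\sum_i\rho_i\ge0.
\end{equation}
The inequality is strict if $X$ is Chow stable and the $\rho_i$ are not all
equal.

\section{Hilbert series and K-slope stability} \label{K}

Fix an admissible $c$, and $r$ as in Section \ref{notation}. In this section
$k$ runs over the multiples of $r$. Replacing $(L,c)$ by $(L^r,rc)$ relabels
$k$ and turns $a_i(x)$ into $r^{n-i}a_i(x/r)$, which changes none of the
statements below. So we take $r=1$, and $c$ is an integer.

Put $U=H^0(L)$ and $V=H^0(L\otimes\I^c)$. Let $S=\Sym(U\oplus V)$, with $U$ in
bidegree $(1,0)$ and $V$ in bidegree $(1,c)$.

\begin{lem} \label{finite}
The bigraded $S$-module $H=\bigoplus_{0\le j\le ck}H^0(L^k\otimes\I^j)$ is
finitely generated.
\end{lem}

\begin{proof}
By admissibility, the multiplication maps of sheaves
\begin{equation} \label{onto}
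U\otimes L^{k-1}\otimes\I^j\to L^k\otimes\I^j,\qquad
V\otimes L^{k-1}\otimes\I^{j-c}\to L^k\otimes\I^j
\end{equation}
are onto, the first for all $j$ and the second for $j\gg0$. When $k$ is large,
any $j\le ck$ is either at most $c(k-1)$ or large. So the
$\O_X\otimes S$-module $\bigoplus_{0\le j\le ck}L^k\otimes\I^j$ is generated by
finitely many of its summands. It is therefore a coherent sheaf on
$X\times\Spec S$, and (A) applies.
\end{proof}

\begin{lem} \label{hilbert}
There is a $d\in\N$ such that $h(k,j)=\chi(L^k\otimes\I^j)$ whenever
$0\le j\le ck-d$.
\end{lem}

\begin{proof}
By Lemma \ref{finite} and (B),
\[
\sum_{0\le j\le ck}h(k,j)\,y^kz^j=
\frac{f(y,z)}{(1-y)^{\dim U}\,(1-yz^c)^{\dim V}}\,.
\]
Let $e$ be the degree of $f$ in $y$, and fix $j$. The coefficient of $z^j$ on
the right is $f_j(y)/(1-y)^{\dim U}$, where $f_j$ is a polynomial of degree at
most $e+j/c$. Hence $h(k,j)$ is a polynomial in $k$ on the whole range
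$k\ge e+j/c$. By Serre vanishing it agrees with the polynomial
$\chi(L^k\otimes\I^j)$ for $k\gg0$, and so throughout that range. Take $d=ce$.
\end{proof}

\begin{prop} \label{sum}
As $k\to\infty$,
\[
\sum_{j=1}^{ck}h(k,j)=k^{n+1}\!\int_0^c\!a_0(x)dx
+k^n\!\int_0^c\!\Big(a_1(x)+\frac{a_0'(x)}2\Big)dx+O(k^{n-1}).
\]
\end{prop}

\begin{proof}
By Lemma \ref{hilbert} and (\ref{P}), $h(k,j)=P(k,j)$ for $p\le j\le ck-d$.
This leaves a bounded number of values of $j$ at each end of $[0,ck]$. There we
claim that both $P$ and $h$ change by $O(k^{n-1})$ when $j$ increases by one.

For $P$ this holds because $P(k,j)-P(k,j+1)$ has total degree less than $n$.
For $h$, the difference $h(k,j)-h(k,j+1)$ is nonnegative and at most
\[
h^0(X,L^k\otimes\I^j/\I^{j+1})\ \text{ if }j<p,\qquad
h^0(E,M^k(iE))\ \text{ if }j=ck-i,\ 1\le i\le d.
\]
Here $M=L(-cE)$, and the second bound uses
$H^0(L^k\otimes\I^j)=H^0(\widehat X,L^k(-jE))$ for $j\ge p$. Since $Z$ and $E$
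have dimension less than $n$, the claim follows from (C).

So $h(k,j)=P(k,j)+O(k^{n-1})$ for each of the remaining values of $j$, and we
may sum $P$ instead of $h$. Now apply to each $g=a_i$ in (\ref{P}) the
trapezium rule for polynomials,
\[
\sum_{j=1}^{ck}g(j/k)=k\int_0^cg(x)dx+\frac12\int_0^cg'(x)dx+O(k^{-1}).
\qedhere
\]
\end{proof}

The proof also shows that $a_0(0)=a_0>0$, and that
$a_0(x)=\lim h(k,xk)/k^n\ge0$ for rational $x\in(0,c)$. Hence the denominator
of the slope is positive, and the slope is continuous, on all of
$(0,\epsilon(Z)]$.

Now set $\Y=\Proj A$, where
\begin{equation} \label{A}
A_k=\bigoplus_{j\le ck}t^{ck-j}H^0(L^k\otimes\I^j)
=H^0\big(X\times\C,\,L^k\otimes(\I+(t))^{ck}\big).
\end{equation}
Recall that the \emph{deformation to the normal cone} $\X$ is the blow up of
$X\times\C$ in $\I+(t)$. It carries $\L_c=L(-c\,\mathcal E)$, where
$\mathcal E$ is the exceptional divisor.

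\begin{prop} \label{config}
$\Y$ is a test configuration for $(X,L)$ with the following properties.
\begin{enumerate}
\item[(i)] $F(\Y)=a_0\big(\mu(X)-\mu_c(\I)\big)\int_0^ca_0(x)dx$.
\item[(ii)] Neither $\Y$ nor its normalisation is trivial. If $c<\epsilon(Z)$,
neither is a product.
\item[(iii)] $\L_c$ is the pullback of $\O(1)$ by an equivariant morphism
$\X\to\Y$.
\end{enumerate}
\end{prop}

\begin{proof}
As a $\C[t]$-module, $A$ is generated by the image of $H$ under
$s\mapsto t^{ck-j}s$. By Lemma \ref{finite} it is therefore finite over the
subalgebra generated by $t$, $t^cU$ and $V$. So $A$ is finitely generated,
$\O(1)$ is a line bundle, and $\Y$ is a test configuration.

(i) By (\ref{colength}), $w(k)=\sum_{j=1}^{ck}h(k,j)-ck\,h^0(L^k)$. Proposition
\ref{sum} gives
\[
b_0=\int_0^c\!a_0(x)dx-ca_0,\qquad
b_1=\int_0^c\!\Big(a_1(x)+\frac{a_0'(x)}2\Big)dx-ca_1,
\]
which we substitute into $F=b_0a_1-b_1a_0$.

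(ii) Take $u\in U$ not vanishing at some point of $Z$, and $0\ne v\in V$.
Neither $t^cu$ nor $v$ is nilpotent in $A/tA$, because
$u^k\notin H^0(L^k\otimes\I)$ and $v^k\ne0$. So they are sections of $\O(1)$,
of different weights $-c$ and $0$, and neither vanishes at every point of
$\Y_0$. If $\Y$ or its normalisation were trivial, then $\Y_0$ would be
irreducible and fixed pointwise. The group would then act on all the fibres of
$\O(1)|_{\Y_0}$ with the same weight, a contradiction.

If $c<\epsilon(Z)$ then there is a nonzero $s\in H^0(L^m\otimes\I^{cm+1})$ for
some $m\ge1$. Like $v$, it is not nilpotent in $A/tA$. But
$t^cu\cdot s=t\cdot t^{c-1}us$ lies in $tA$. Thus $\Y_0$ is reducible, and so
neither $\Y$ nor its normalisation is a product.

(iii) The pair $(\X,\L_c)$ is the relative $\Proj$ of
$\bigoplus_kL^k\otimes(\I+(t))^{ck}$ over $X\times\C$. By (\ref{onto}),
multiplication by $t^cU+V\subset A_1$ generates each piece of large degree from
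the previous one. So these sections of $\L_c$ have no common zero, and
(\ref{A}) defines the morphism.
\end{proof}

\begin{defn} \label{slopedef}
$(X,L)$ is
\begin{itemize}
\item \emph{slope semistable} if $\mu_c(\I)\le\mu(X)$ for all $Z$ and all real
$c\in(0,\epsilon(Z)]$;
\item \emph{slope stable} if $\mu_c(\I)<\mu(X)$ for all $Z$ and all admissible
$c$;
\item \emph{slope polystable} if it is slope semistable, and equality at an
admissible $c$ occurs only when $c=\epsilon(Z)$ and $\L_c$ is pulled back from
a product test configuration.
\end{itemize}
\end{defn}

\begin{thm}[Ross--Thomas] \label{main}
K-semistability, K-stability and K-polystability of $(X,L)$ imply slope
semistability, slope stability and slope polystability respectively.
\end{thm}

\begin{proof}
For admissible $c$, Proposition \ref{config}(i) says that $F(\Y)$ is a positive
multiple of $\mu(X)-\mu_c(\I)$. K-semistability therefore gives
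$\mu_c(\I)\le\mu(X)$ for these $c$, and for all $c\in(0,\epsilon(Z)]$ by
continuity. K-stability makes the inequality strict for admissible $c$, by
(ii). If $(X,L)$ is K-polystable and equality holds at an admissible $c$, then
$\Y$ is a product. So $c=\epsilon(Z)$ by (ii), and $\L_c$ is pulled back from
$\Y$ by (iii).
\end{proof}

\begin{rmk}
Definition \ref{slopedef} is \cite[Definition 4.17]{RT2} with its conventions
on $c$ made explicit. In the last two clauses $c$ is rational, as explained in
\cite[Section 3]{RT1}. The value $c=\epsilon(Z)$ is allowed there only under
the saturation hypothesis, as stipulated before \cite[Theorem 4.8]{RT2}.

Although we do not need this, a recent preprint of Liu shows that irrational
$c$ has to be excluded once Definition \ref{Kdef} is repaired. His K-polystable
fivefold \cite[Theorem A]{Li}, modelled on \cite{ACGT}, is a $\PP^1$-bundle.
The filtrations in his Theorem C are integer multiples of (\ref{A}) for a
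section $Z$ with $\epsilon(Z)=1$ and rational values of $c$ tending to
$(\sqrt5-1)/2$. Their invariants tend to zero, so $\mu_c(\I)=\mu(X)$ in the
limit.
\end{rmk}

\section{Chow stability} \label{sec:chow}

Let $X\subset\PP^N$ and $L=\O_X(1)$. Let $W_j$ be the space of linear forms on
$\PP^N$ whose restrictions to $X$ lie in $H^0(L\otimes\I^j)$. For an integer
$0<c\le\epsilon(Z)$, not necessarily admissible, the \emph{Chow slopes} are
\[
Ch_c(\I)=\frac{\sum_{j=1}^c\dim W_j}{\int_0^ca_0(x)dx}\,,\qquad
Ch(X)=\frac{N+1}{a_0}\,.
\]

\begin{thm}[Ross--Thomas] \label{chow}
If $X$ is Chow semistable then $Ch_c(\I)\le Ch(X)$. If $X$ is Chow stable then
the inequality is strict.
\end{thm}

\begin{proof}
We may assume that $W_1\ne0$, since otherwise $Ch_c(\I)=0$. Choose a basis
$(s_i)$ of $W_0$ adapted to the flag $W_0\supset W_1\supset\ldots\supset W_c$.
Put $\rho_i=c-j$, where $j\le c$ is maximal with $s_i\in W_j$. As $Z$ is
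nonempty, $W_1\ne W_0$, so the $\rho_i$ are not all equal. Their sum is
$c(N+1)-\sum_{j=1}^c\dim W_j$.

The algebra generated by the $t^{\rho_i}s_i$ is contained in the algebra
(\ref{A}). So by (\ref{colength}), for any rational $c'\in(0,c)$ and large
divisible $k$, its weight satisfies
\[
w(k)\le\sum_{j=1}^{ck}\big(h(k,j)-h(k,0)\big)
\le\sum_{j=1}^{c'k}\big(h(k,j)-h(k,0)\big).
\]
Applying Proposition \ref{sum} to $c'$ and letting $c'\to c$, we find
$b_0\le\int_0^ca_0(x)dx-ca_0$. Then (\ref{HM}) gives
\[
(N+1)\int_0^c\!a_0(x)dx-a_0\sum_{j=1}^c\dim W_j\ge0,
\]
with strict inequality if $X$ is Chow stable.
\end{proof}

\begin{rmk}
Suppose that $(X,L)$ is asymptotically Chow semistable and that $c<\epsilon(Z)$
is rational. Lemma \ref{hilbert}, applied to a slightly larger rational number,
shows that $h(k,j)=\chi(L^k\otimes\I^j)$ for $0\le j\le ck$ when $k$ is large
and divisible. For such $k$, Theorem \ref{chow} for the embedding by $L^k$ and
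the integer $ck$ reads
\[
\frac{\sum_{j=1}^{ck}\chi(L^k\otimes\I^j)}{\int_0^ca_0(x)dx}
\le\frac{k\,\chi(L^k)}{a_0}\,.
\]
For these $c$, this is the asymptotic Chow slope inequality of
\cite[Section 4]{RT2}.
\end{rmk}

\end{document}
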